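# Quadratic Metric-Affine Gravity for Arbitrary Couplings: The Exact Affine Connection, Including Connection-Dependent Hypermomentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the connection equation of the full 17-parameter quadratic Metric-Affine Gravity for every value of the couplings. We obtain necessary and sufficient conditions for existence and uniqueness, the general solution in closed form, and a form of the metric field equations in which no coupling appears. The vacuum theory is therefore always General Relativity. We then turn to matter whose hypermomentum depends on the connection. For any number of minimally coupled vector fields we find the exact connection and factorize the determinant of the connection equation. With two or more such fields, every non-degenerate parity-even theory fails to determine the connection at some finite field value. In contrast, an explicit open set of parity-violating theories determines it for all field values and any number of fields. Finally, we classify the non-degenerate theories that determine the connection for all torsion-coupled matter. They form a 12-parameter family, and all of them violate parity.

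## I. Introduction

In General Relativity (GR) the metric fixes the connection. Metric-Affine Gravity (MAG) [1] treats the two as independent fields, so that spacetime may have torsion and non-metricity. These are sourced by the hypermomentum of matter. When the action is linear in the curvature and quadratic in torsion and non-metricity, the connection obeys an algebraic equation, and all departures from GR follow from its solution.

Iosifidis solved this equation for the parity-even theory [2] and then for the full theory with 17 couplings [3]. The solution in [3] is written in terms of the inverses of a $15\times15$ and a $4\times4$ matrix. Both it and the equivalence with GR in vacuum assume that these matrices are non-singular. The solution also treats the hypermomentum as a known tensor. If the hypermomentum depends on the connection, as it does for a minimally coupled Proca field, the formula is only an implicit equation.

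Several related results are known. Obukhov, Vlachynsky, Esser and Hehl [4] solved the generic parity-even theory with a hyperfluid by irreducible decomposition, and we take this technique from them. Rigouzzo and Zell [5] included all parity-odd terms, for sources that couple linearly to the four vector parts of the connection. Degenerate theories with extended projective symmetries were studied by Barker and Zell [6] and, in the parity-even case, by Ferrara, Guzmán and Järv [7]. The latter also treat a charged scalar and a Stückelberg-type Maxwell field. Non-minimally coupled scalars are treated in [8]. The elimination of torsion for a single Proca field in Einstein–Cartan theory is classical [9, 10].

Here we remove the non-degeneracy assumption of [3] for arbitrary given hypermomentum (Theorems 1 and 2). Our main results concern connection-dependent hypermomentum. We give the exact connection for any number of vector fields (Theorem 3) and determine when it exists for all field values (Theorem 4). We then answer the same question for arbitrary torsion-coupled matter (Theorem 5). To our knowledge these three theorems are new, and the first two are new even for vanishing non-metricity.

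Section II fixes conventions, and Section III brings the action to block form. Sections IV and V treat the connection and metric equations. Section VI treats connection-dependent sources. The longer computations are in the appendices.

## II. The Setup

We work on an oriented four-dimensional spacetime of signature $(-+++)$, with the conventions of [3]:
$$S_{\mu\nu}{}^{\lambda}=\Gamma^\lambda{}_{[\mu\nu]},\qquad Q_{\alpha\mu\nu}=-\nabla_\alpha g_{\mu\nu},\qquad \Gamma^\lambda{}_{\mu\nu}=\tilde\Gamma^\lambda{}_{\mu\nu}+N^\lambda{}_{\mu\nu}.$$
The derivative index of $\Gamma$ is the last one, and tildes denote Levi-Civita quantities. The distortion is
$$N_{\alpha\mu\nu}=X_{\mu\nu\alpha}+X_{\nu\alpha\mu}-X_{\alpha\mu\nu},\qquad X=\tfrac12Q+S. \tag{1}$$
Without indices, $S$ and $Q$ denote the rank-3 tensors. A dot denotes full contraction, extended bilinearly to complex vectors.

Let $\mathcal T$ be the 24-dimensional space of tensors $T_{\mu\nu\lambda}=T_{[\mu\nu]\lambda}$. The dual $(*T)_{\mu\nu\lambda}=\frac12\varepsilon_{\mu\nu}{}^{\alpha\beta}T_{\alpha\beta\lambda}$ is self-adjoint and satisfies $*^2=-1$. We let complex numbers act on $\mathcal T$ by
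$$(x+iy)\,T:=xT+y\,{*T}.$$
A real or complex symmetric matrix $f$ acts on the last index, $(fT)_{\mu\nu\lambda}=f_\lambda{}^\rho T_{\mu\nu\rho}$.

**Definition 1.** The complex trace $\tau$ and the embedding $\iota$ are
$$\tau(T)_\mu=T_{\mu\lambda}{}^{\lambda}-i(*T)_{\mu\lambda}{}^{\lambda}=T_{\mu\lambda}{}^\lambda-\tfrac i2\varepsilon_{\mu\alpha\beta\lambda}T^{\alpha\beta\lambda},\qquad (\iota x)_{\mu\nu\lambda}=x_\mu g_{\nu\lambda}-x_\nu g_{\mu\lambda},$$
with $\iota(x+iy)=\iota x+*\iota y$.

Both maps are complex linear, and
$$\tau(\iota z)=3z,\qquad \iota z\cdot T=2\,\mathrm{Re}[z\cdot\tau(T)],\qquad \tau(f\iota z)=(\mathrm{tr}f-f)z. \tag{2}$$
For real $z$ and $f$ these are direct contractions, since $f\iota z$ has no totally antisymmetric part. The complex case follows by linearity. Hence $h=1-\frac13\iota\tau$ is the orthogonal projector onto $\ker\tau$, which has complex dimension 8.

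**Definition 2.** With $\hat Q_{\alpha\mu\nu}=Q_{[\alpha\mu]\nu}$, set
$$v_{1\mu}=S_{\mu\lambda}{}^\lambda,\quad v_{2\mu}=\varepsilon_{\mu\alpha\beta\lambda}S^{\alpha\beta\lambda},\quad v_{3\mu}=Q_{\mu\lambda}{}^\lambda,\quad v_{4\mu}=Q^\lambda{}_{\lambda\mu},\quad Z_1=h(S),\quad Z_2=h(\hat Q).$$
The four vectors are called $S_\mu,t_\mu,Q_\mu,q_\mu$ in [3].

The irreducible decomposition [1, 4] then reads
$$\begin{aligned}S&=\tfrac13\,\iota\big(v_1-\tfrac i2v_2\big)+Z_1,\\ Q_{\alpha\mu\nu}&=\tfrac1{18}(5v_3-2v_4)_\alpha g_{\mu\nu}+\tfrac19g_{\alpha(\mu}(4v_4-v_3)_{\nu)}+\tfrac43Z_{2\,\alpha(\mu\nu)}+\Omega_{\alpha\mu\nu},\end{aligned}\tag{3}$$
where $\Omega$ is totally symmetric and traceless. The variables $(v,Z_1,Z_2,\Omega)$ are $16+16+16+16$ independent real coordinates for $N$.

### A. Energy-momentum and hypermomentum

The sources are defined by
$$\delta S_M=\tfrac12\int d^4x\sqrt{-g}\,\big(T^{\alpha\beta}\delta g_{\alpha\beta}-\Delta_\lambda{}^{\mu\nu}\delta\Gamma^\lambda{}_{\mu\nu}\big).$$
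Put $D_{\alpha\mu\nu}=\Delta_{\mu\nu\alpha}+\Delta_{\nu\alpha\mu}-\Delta_{\alpha\mu\nu}$, $\ \Sigma_{\alpha\mu\nu}=D_{[\alpha\mu]\nu}$ and $\Pi_{\alpha\mu\nu}=\frac12D_{\alpha(\mu\nu)}$. By (1) and (3),
$$\Delta\cdot N=\Sigma\cdot S+\Pi\cdot Q=\sum_{r=1}^4 j_r\cdot v_r+\sum_{A=1}^2J_A\cdot Z_A+J_\Omega\cdot\Omega. \tag{4}$$
Define the traces
$$\Delta^{(1)}_\mu=\Delta^\lambda{}_{\lambda\mu},\quad \Delta^{(2)}_\mu=\Delta^\lambda{}_{\mu\lambda},\quad \Delta^{(3)}_\mu=\Delta_{\mu\lambda}{}^\lambda,\quad \Delta^{(4)}_\mu=\varepsilon_{\mu\alpha\beta\lambda}\Delta^{\alpha\beta\lambda}.$$
The currents in (4) are (Appendix A)
$$\begin{gathered}j_1=\tfrac23(\Delta^{(2)}-\Delta^{(3)}),\qquad j_2=-\tfrac16\Delta^{(4)},\\ j_3=\tfrac1{36}(5\Delta^{(1)}+5\Delta^{(2)}-7\Delta^{(3)}),\qquad j_4=\tfrac1{18}(5\Delta^{(3)}-\Delta^{(1)}-\Delta^{(2)}),\\ J_1=h(\Sigma),\qquad J_2=\tfrac43h(\Pi_{[\alpha\mu]\nu}),\\ J_{\Omega\,\alpha\mu\nu}=\tfrac12\Delta_{(\alpha\mu\nu)}-\tfrac1{12}g_{(\alpha\mu}\big(\Delta^{(1)}+\Delta^{(2)}+\Delta^{(3)}\big)_{\nu)}.\end{gathered}\tag{5}$$

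## III. The Full Quadratic Theory

The action of [3], with $\kappa>0$, is $\frac1{2\kappa}\int d^4x\sqrt{-g}\,\mathcal L_G+S_M$, where
$$\begin{aligned}\mathcal L_G={}&R+a_1A_1+a_2A_2+a_3\,v_3^2+a_4\,v_4^2+a_5\,v_3\cdot v_4+b_1B_1+b_2B_2+b_3\,v_1^2\\&+c_1C_1+c_2\,v_1\cdot v_3+c_3\,v_1\cdot v_4\\&+a_6A_6+b_6B_6+c_6C_6+(b_5v_1+c_4v_3+c_5v_4)\cdot v_2 .\end{aligned}\tag{6}$$
The invariants are
$$A_1=Q\cdot Q,\quad A_2=Q_{\alpha\mu\nu}Q^{\mu\nu\alpha},\quad B_1=S\cdot S,\quad B_2=S_{\alpha\mu\nu}S^{\mu\nu\alpha},\quad C_1=Q\cdot S,$$
$$A_6=2\hat Q\cdot{*\hat Q},\qquad B_6=2S\cdot{*S},\qquad C_6=2\hat Q\cdot{*S}.$$
The theory is parity even when the six couplings in the last line of (6) vanish.

**Lemma 1.** *Up to a divergence, $\mathcal L_G=\tilde R+\mathcal L_2$, where*
$$\mathcal L_2=\sum_{r,s}M_{rs}\,v_r\cdot v_s+\sum_{A,B}Z_A\cdot H_{AB}Z_B+\sigma\,\Omega\cdot\Omega. \tag{7}$$
*Here*
$$\sigma=a_1+a_2-\tfrac14,\qquad H=\begin{pmatrix}2+b_1-\frac12b_2+2ib_6&1+\frac12c_1+ic_6\\ 1+\frac12c_1+ic_6&\frac23(1+2a_1-a_2)+2ia_6\end{pmatrix},$$
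*and $M$ is the real symmetric matrix with entries*
$$\begin{aligned}M_{11}&=\tfrac{2b_1-b_2-8}{3}+b_3,&M_{12}&=\tfrac{b_5}2+\tfrac{2b_6}3,\\ M_{13}&=\tfrac{c_1-4}6+\tfrac{c_2}2,&M_{14}&=\tfrac{4-c_1}6+\tfrac{c_3}2,\\ M_{22}&=\tfrac{1-b_1-b_2}6,&M_{23}&=\tfrac{c_4}2+\tfrac{c_6}6,\\ M_{24}&=\tfrac{c_5}2-\tfrac{c_6}6,&M_{33}&=\tfrac{5a_1-a_2}{18}+a_3-\tfrac{11}{72},\\ M_{34}&=\tfrac{1-a_1+2a_2}9+\tfrac{a_5}2,&M_{44}&=\tfrac{4a_1+a_2}9+a_4+\tfrac1{18}.\end{aligned}$$
*Every triple consisting of a real symmetric $M$, a complex symmetric $H$ and a real $\sigma$ arises from exactly one choice of couplings.*

*Proof.* Equation (7) is derived in Appendix A. For the last statement, $\sigma$ and $\mathrm{Re}\,H_{22}$ fix $a_1,a_2$, while $M_{22}$ and $\mathrm{Re}\,H_{11}$ fix $b_1,b_2$. The rest of $H$ fixes $c_1,a_6,b_6,c_6$. Each of the other nine entries of $M$ then fixes one of the nine remaining couplings. ∎

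## IV. Solving for the Affine Connection

Call a distortion a *null mode* if $Mv=0$, $HZ=0$ and $\sigma\Omega=0$. A superscript $+$ denotes the Moore–Penrose inverse, with $0^+=0$.

**Theorem 1.** *For all values of the 17 couplings, the connection equation is equivalent to*
$$2Mv=\kappa j,\qquad 2HZ=\kappa J,\qquad 2\sigma\Omega=\kappa J_\Omega. \tag{8}$$
*For given $\Delta$, the following hold.*

*(a) A solution exists if and only if*

- *$\sum_rn_rj_r=0$ for all $n\in\ker M\subset\mathbb R^4$,*
- *$\sum_An_AJ_A=0$ for all $n\in\ker H\subset\mathbb C^2$,*
- *$J_\Omega=0$ in case $\sigma=0$.*

*(b) The general solution is then*
$$v=\tfrac\kappa2M^+j,\qquad Z=\tfrac\kappa2H^+J,\qquad\Omega=\tfrac\kappa2\sigma^+J_\Omega \tag{9}$$
*plus an arbitrary null mode. At each point the null modes form a space of real dimension*
$$4(4-\mathrm{rank}\,M)+16(2-\mathrm{rank}\,H)+16(1-\mathrm{rank}\,\sigma).$$
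*All 30 combinations of ranks occur.*

*(c) Up to a non-zero constant, the determinant of the $64\times64$ system is $(\det M)^4|\det H|^{16}\sigma^{16}$. There is exactly one solution if and only if*
$$\sigma\,\det M\,\det H\neq0. \tag{10}$$

*Proof.* At fixed metric the connection equation is $\delta\mathcal L_2=\kappa\,\Delta\cdot\delta N$. Insert (4) and (7). Complex numbers act self-adjointly, and the dot product is non-degenerate on each irreducible piece. This gives (8).

The three operators in (8) are $M$ on four copies of $\mathbb R^4$, $H$ on eight copies of $\mathbb C^2$, and $\sigma$ on sixteen copies of $\mathbb R$. The range of a symmetric matrix is the annihilator of its kernel under the standard bilinear pairing, which gives (a). Since $MM^+$ and $HH^+$ act as the identity on the respective ranges, (9) is a solution. Counting the copies gives the dimension and the determinant. All ranks occur by Lemma 1. ∎

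We call a theory *non-degenerate* if (10) holds. Since (10) is necessary for uniqueness, it is the weakest possible replacement for the two determinant conditions of [3].

As a check, the Einstein–Hilbert action has $\sigma=-\frac14$ and $\det H=\frac13$, and $\ker M$ is spanned by $(-\frac32,0,8,2)$. This is the projective mode. Condition (a) becomes $\Delta^{(1)}=0$, the known constraint on the dilation current.

### A. Expressions for torsion and non-metricity

In a non-degenerate theory, torsion and non-metricity are given by (3) with
$$v=\frac\kappa2M^{-1}j,\quad Z_1=\frac{\kappa(H_{22}J_1-H_{12}J_2)}{2\det H},\quad Z_2=\frac{\kappa(H_{11}J_2-H_{12}J_1)}{2\det H},\quad \Omega=\frac{\kappa J_\Omega}{2\sigma}. \tag{11}$$
The connection follows from (1).

## V. Post-Riemannian Form of the Metric Field Equations

We now use the distortion as an independent variable, as in [11], and hold its orthonormal components fixed when varying the metric.

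**Theorem 2.** *Let the couplings be arbitrary constants, and let $S_M$ be any action for tensor matter. Where the connection equation holds, the metric equation is equivalent to*
$$\tilde G_{\alpha\beta}=\kappa\Big[T_{\alpha\beta}+\tilde\nabla^\rho\Pi_{\rho\alpha\beta}+\tfrac12\Xi_{(\alpha\beta)}+\tfrac14g_{\alpha\beta}\,\Delta\cdot N\Big], \tag{12}$$
*where $\Xi_{\alpha\beta}=\Delta_{\alpha\mu\nu}N_\beta{}^{\mu\nu}-\Delta_{\mu\alpha\nu}N^\mu{}_\beta{}^\nu-\Delta_{\mu\nu\alpha}N^{\mu\nu}{}_\beta$.*

*Proof.* The action is stationary in $\Gamma$, so a variation $\delta g_{\mu\nu}=k_{\mu\nu}$ may be accompanied by any $\delta\Gamma$. Vary an orthonormal coframe by $\delta\theta^a_\mu=\frac12k_\mu{}^\nu\theta^a_\nu$, and keep the frame components of $N$ fixed. Then $\delta\Gamma=\delta\tilde\Gamma+\delta N$, with
$$\delta\tilde\Gamma^\lambda{}_{\mu\nu}=\tfrac12\big(\tilde\nabla_\mu k^\lambda{}_\nu+\tilde\nabla_\nu k^\lambda{}_\mu-\tilde\nabla^\lambda k_{\mu\nu}\big),$$
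$$\delta N^\lambda{}_{\mu\nu}=\tfrac12\big(-k^\lambda{}_\rho N^\rho{}_{\mu\nu}+k_\mu{}^\rho N^\lambda{}_{\rho\nu}+k_\nu{}^\rho N^\lambda{}_{\mu\rho}\big).$$
Since $\mathcal L_2$ is a polynomial with constant coefficients in the frame components, $\delta\mathcal L_2=0$. After an integration by parts, $-\Delta_\lambda{}^{\mu\nu}\delta\Gamma^\lambda{}_{\mu\nu}$ becomes $k^{\alpha\beta}(\tilde\nabla^\rho\Pi_{\rho\alpha\beta}+\frac12\Xi_{\alpha\beta})$. The metric equation is therefore
$$\tilde G_{\alpha\beta}-\tfrac12g_{\alpha\beta}\mathcal L_2=\kappa\big[T_{\alpha\beta}+\tilde\nabla^\rho\Pi_{\rho\alpha\beta}+\tfrac12\Xi_{(\alpha\beta)}\big].$$
Taking $\delta N=N$ in the connection equation gives $2\mathcal L_2=\kappa\,\Delta\cdot N$, and (12) follows. ∎

**Corollary 1.** *Suppose that $S_M$ does not depend on the connection, as in vacuum. Then the theory is equivalent to GR for all constant values of the 17 couplings. The connection is the Levi-Civita one up to a null mode, and null modes are pure gauge.*

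*Proof.* With $\Delta=0$, equation (12) is Einstein's equation and (8) says that $N$ is a null mode. Adding an arbitrary null-mode field to any $N$ leaves (7) unchanged. ∎

Theorem 1 is pointwise, so it also holds for the field-dependent couplings considered in [3]. Corollary 1 does not extend to them in general. To see this, take $M$ and $H$ constant and invertible, $\sigma=-1-(\partial\phi)^2$ and $S_M=0$, as Lemma 1 allows. The field equations reduce to
$$\sigma\Omega=0,\qquad \tilde G_{\mu\nu}=(\Omega\cdot\Omega)\,\partial_\mu\phi\,\partial_\nu\phi,\qquad \tilde\nabla^\mu\big[(\Omega\cdot\Omega)\,\partial_\mu\phi\big]=0.$$
The branch $\Omega=0$ is vacuum GR. The branch $\sigma=0$ is mimetic dust [12], with density $\Omega\cdot\Omega/\kappa$.

## VI. Connection-Dependent Hypermomentum

In this section the theory is non-degenerate unless stated otherwise.

### A. The torsion response

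Let $W=M^{-1}$, and define $\gamma,\beta\in\mathbb C$ and $\eta\in\mathbb R$ by
$$\gamma=\frac{H_{22}}{\det H},\qquad \gamma+3\beta=\frac{4W_{11}-W_{22}}{12}-\frac i3W_{12},\qquad \eta=\frac{4W_{11}+W_{22}}{36}. \tag{13}$$
By Lemma 1, all values of these five real parameters occur.

**Lemma 2.** *A source with $\Pi=0$ produces the torsion $S=\frac\kappa2\mathcal G\Sigma$, where $\mathcal G$ is the self-adjoint operator*
$$\mathcal GT=\gamma T+\iota\big(\beta\,\tau(T)+\eta\,\overline{\tau(T)}\big). \tag{14}$$

*Proof.* Write $\tau(\Sigma)=x+iy$. By (2)–(4), the only non-zero currents are $J_1=h(\Sigma)$, $j_1=\frac23x$ and $j_2=\frac13y$. Equation (11) gives $h(S)=\frac\kappa2\gamma\,h(\Sigma)$ and
$$\tau(S)=\tfrac\kappa2\Big[\tfrac13(2W_{11}x+W_{12}y)-\tfrac i6(2W_{12}x+W_{22}y)\Big]=\tfrac\kappa2\Big[(\gamma+3\beta)\tau(\Sigma)+3\eta\,\overline{\tau(\Sigma)}\Big].$$
These are the $h$ and $\tau$ parts of $\frac\kappa2\mathcal G\Sigma$. Self-adjointness follows from (2), since $\eta$ is real. ∎

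### B. The exact connection for vector fields

Consider $k$ vector fields $A^I_\mu$, minimally coupled through $2\nabla_{[\mu}A^I_{\nu]}$:
$$\mathcal L_M=-\tfrac14\sum_{I=1}^k\mathcal F^I\cdot\mathcal F^I+\mathcal L_0,\qquad \mathcal F^I_{\mu\nu}=F^I_{\mu\nu}+2S_{\mu\nu}{}^\rho A^I_\rho. \tag{15}$$
Here $F^I$ is the ordinary curl, possibly with a Yang–Mills commutator. The term $\mathcal L_0$ is any Lagrangian that is at most linear in $N$. It may contain masses, potentials, scalars and Dirac fields. The coupling (15) breaks gauge invariance and is primarily meant for massive fields. Gauge fields coupled through the exterior derivative belong to $\mathcal L_0$.

Let $(\Sigma^0,\Pi^0)$ be the source evaluated at $N=0$, and let $S^0$ be the torsion that (11) assigns to it. Define
$$m_\mu{}^\nu=2\kappa\sum_IA^I_\mu A^{I\nu}.$$
The non-zero eigenvalues of $m$ are those of the real symmetric Gram matrix $2\kappa\,A^I\cdot A^J$. Its eigenvalues $\lambda_1,\dots,\lambda_4$ are therefore real, at most $k$ of them are non-zero, and at most one is negative.

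For three real numbers with elementary symmetric polynomials $e_1,e_2,e_3$, define
$$P=|U-\beta V|^2-\eta^2|V|^2,\qquad U=1-\gamma e_1+\gamma^2e_2-\gamma^3e_3,\qquad V=e_1-2\gamma e_2+3\gamma^2e_3. \tag{16}$$
Thus $U=\prod_a(1-\gamma\lambda_a)$. Where $U\ne0$,
$$P=|U|^2\big(|1-\beta z|^2-\eta^2|z|^2\big),\qquad z=\frac VU=\sum_a\frac{\lambda_a}{1-\gamma\lambda_a}. \tag{17}$$

**Theorem 3.** *For the matter Lagrangian (15), the connection equation has exactly one solution at a point if and only if*
$$P(\lambda_2,\lambda_3,\lambda_4)\,P(\lambda_1,\lambda_3,\lambda_4)\,P(\lambda_1,\lambda_2,\lambda_4)\,P(\lambda_1,\lambda_2,\lambda_3)\neq0. \tag{18}$$
*Otherwise it has no solution or infinitely many. When (18) holds, form the commuting $4\times4$ matrices*
$$f=m(1-\gamma m)^{-1},\qquad E=\mathrm{tr}f-f,\qquad \Lambda=(1-\beta E)(1-\bar\beta\bar E)-\eta^2E\bar E,$$
*and the complex vectors*
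$$w_0=\tau(fS^0),\qquad w=\Lambda^{-1}\big[(1-\bar\beta\bar E)w_0+\eta E\bar w_0\big].$$
*Then the torsion is*
$$S=(1-\gamma m)^{-1}\big[S^0+\iota(\beta w+\eta\bar w)\big], \tag{19}$$
*and the full connection is given by (11) for the source $(\Sigma^0+\frac2\kappa mS,\ \Pi^0)$. If $1-\gamma m$ is singular, which requires $\gamma$ to be real, replace $\gamma$ by $\gamma+i\epsilon$ and take the limit $\epsilon\to0$ in (19).*

*Proof.* The part of (15) quadratic in $N$ is $-\frac1{2\kappa}S\cdot mS$. Hence $\Sigma=\Sigma^0+\frac2\kappa mS$ and $\Pi=\Pi^0$. By Lemma 2, the torsion of any solution satisfies
$$(1-\mathcal Gm)S=S^0. \tag{20}$$
Conversely, suppose that $S$ solves (20). The connection that (11) assigns to the source $(\Sigma^0+\frac2\kappa mS,\Pi^0)$ then has torsion $S$, so it solves the connection equation. It is therefore enough to study (20).

Suppose first that $1-\gamma m$ is invertible, and put $w=\tau(mS)$. By (14), equation (20) takes the form (19). Applying $\tau m$ and using the last identity in (2) gives
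$$(1-\beta E)w-\eta E\bar w=w_0.$$
Eliminating $\bar w$ with the complex conjugate equation gives $\Lambda w=(1-\bar\beta\bar E)w_0+\eta E\bar w_0$.

For the determinant, let $\rho(w)=\beta w+\eta\bar w$. Then
$$1-\mathcal Gm=(1-\gamma m)\big[1-(1-\gamma m)^{-1}\iota\rho\,\tau m\big].$$
On $\mathcal T\cong\mathbb C^3\otimes\mathbb R^4$ the first factor has real determinant $\prod_{a=1}^4|1-\gamma\lambda_a|^6$. By Sylvester's identity $\det(1-AB)=\det(1-BA)$, the second factor has determinant
$$\det{}_{\mathbb R}(1-E\rho)=\det\begin{pmatrix}1-\beta E&-\eta E\\-\eta\bar E&1-\bar\beta\bar E\end{pmatrix}=\det\Lambda,$$
because the blocks commute.

In a real basis that makes $m$ triangular, the diagonal entries of $E$ are $z_b=\sum_{a\ne b}\lambda_a/(1-\gamma\lambda_a)$. Hence
$$\det\Lambda=\prod_{b=1}^4\big(|1-\beta z_b|^2-\eta^2|z_b|^2\big).$$
Each eigenvalue belongs to three of the four triples. By (17), $\det(1-\mathcal Gm)$ therefore equals the product in (18).

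Both sides of this identity are polynomial in $\gamma$ and $\bar\gamma$, so it also holds when $1-\gamma m$ is singular. Where the determinant is non-zero, the solution of (20) is continuous in $\gamma$, which justifies the limit. ∎

The proof uses only that $m$ is symmetric with real eigenvalues. The connection equation is unchanged under $b_1\to b_1+s$, $m\to m+s$. Theorem 3 therefore also covers every degenerate theory that a shift of $b_1$ makes non-degenerate, including the Einstein–Hilbert action.

### C. Solvability for all field values

**Definition 3.** A theory is *$k$-regular* if (18) holds for all values of $k$ vector fields.

**Theorem 4.**

*(a) A theory is $k$-regular if and only if $P>0$ on all real triples with at most one negative entry and at most $k$ non-zero entries. In particular, a 3-regular theory is $k$-regular for every $k$.*

*(b) It is 1-regular if and only if $|\mathrm{Im}(\gamma+\beta)|>|\eta|$ or $\gamma+\beta=\pm i\eta$.*

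*(c) No parity-even theory is 2-regular.*

*(d) A theory is $k$-regular for every $k$ if*
$$\mathrm{Im}\,\gamma\neq0\qquad\text{and}\qquad \mathrm{sgn}(\mathrm{Im}\,\gamma)\ \mathrm{Im}(\gamma+3\beta)>3|\eta|. \tag{21}$$
*This is a non-empty open set of couplings. The constant 3 on the right cannot be lowered.*

*Proof.* (a) Every triple in (18) is of the stated kind. Conversely, every such triple is realized by mutually orthogonal vectors with $2\kappa A^a\cdot A^a=\lambda_a$. The set of these triples is star-shaped about the origin, where $P=1$. Hence $P$ has no zero on it exactly when it is positive there.

(b) We have $P(\lambda,0,0)=|1-(\gamma+\beta)\lambda|^2-\eta^2\lambda^2$. Its zeros are given by
$$\lambda^{-1}=\mathrm{Re}(\gamma+\beta)\pm\sqrt{\eta^2-[\mathrm{Im}(\gamma+\beta)]^2}.$$
There is no real zero exactly when both values are non-real or both vanish.

(c) In a parity-even theory $H$ is real and $M_{12}=M_{23}=M_{24}=0$. Thus $\gamma$ and $\beta$ are real, and $W_{22}=1/M_{22}\ne0$. Suppose that the theory is 2-regular. By (b), $\beta=-\gamma$ and $\eta=0$. Then $P(\lambda,\lambda,0)=(1-\gamma^2\lambda^2)^2$, which has a positive zero unless $\gamma=0$. So $\gamma=\beta=\eta=0$, and (13) gives $W_{22}=0$, a contradiction.

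(d) Conjugating $\gamma$ and $\beta$ leaves $P$ unchanged, so we may assume $\mathrm{Im}\,\gamma>0$. Then $U\neq0$. The numbers $\zeta_a=\lambda_a/(1-\gamma\lambda_a)$ satisfy $\mathrm{Im}\,\zeta_a=|\zeta_a|^2\,\mathrm{Im}\,\gamma$. By the Cauchy–Schwarz inequality, their sum $z$ obeys $\mathrm{Im}\,z\ge\frac13|z|^2\,\mathrm{Im}\,\gamma$. For $z\neq0$ this gives
$$|\beta-z^{-1}|\ \ge\ \mathrm{Im}\,\beta+\frac{\mathrm{Im}\,z}{|z|^2}\ \ge\ \mathrm{Im}\,\beta+\tfrac13\mathrm{Im}\,\gamma\ >\ |\eta|.$$
Hence $P>0$ by (17). For $z=0$ we have $P=|U|^2>0$. The set (21) is open, and it is non-empty because all values of $(\gamma,\beta,\eta)$ occur.

Finally,
$$P(\lambda,\lambda,\lambda)=|1-\gamma\lambda|^4\big(|1-(\gamma+3\beta)\lambda|^2-9\eta^2\lambda^2\big).$$
This has a positive zero whenever $\mathrm{Re}(\gamma+3\beta)>0$ and $|\mathrm{Im}(\gamma+3\beta)|\le3|\eta|$, so the constant is optimal. ∎

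**Example.** The same proofs apply when $Q=0$ is imposed from the start. One then takes $\gamma=1/H_{11}$, and $W$ is the inverse of the upper-left $2\times2$ block of $M$. In Einstein–Cartan–Holst theory [13] the only non-zero coupling is $b=b_6$, which is the inverse Barbero–Immirzi parameter up to sign. We find
$$(\gamma,\beta,\eta)=\frac1{1+b^2}\Big(\frac{1-ib}2,\,-\frac38,\,\frac18\Big).$$
For $b=0$ and one field, $P=1-\frac\kappa2A\cdot A$, which vanishes at a finite amplitude. The singularity is absent for one field exactly when $|b|>\frac14$. It is absent for any number of fields when $|b|>\frac34$.

### D. Arbitrary torsion-coupled matter

Call matter *torsion-coupled* if its Lagrangian depends on the connection only through the undifferentiated torsion. The dependence may be any smooth function. All minimally coupled $p$-form fields are of this kind.

**Theorem 5.** *For a non-degenerate theory the following are equivalent.*

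*(i) The connection equation has exactly one solution for all torsion-coupled matter and all field values.*

*(ii) It has exactly one solution for all values of two minimally coupled two-forms, with $\mathcal L_M=-\frac1{12}\sum_{I=1}^2\mathcal H^I\cdot\mathcal H^I$ and $\mathcal H^I_{\mu\nu\rho}=3\nabla_{[\mu}B^I_{\nu\rho]}$.*

*(iii) $\mathcal G=0$.*

*(iv) The couplings satisfy*
$$a_2=1+2a_1,\quad a_3=\tfrac5{24}-\tfrac16a_1,\quad a_4=-\tfrac16-\tfrac23a_1,\quad a_5=-\tfrac23-\tfrac23a_1,\quad a_6=0. \tag{22}$$

*These theories form a 12-parameter family, and all of them violate parity. In them, torsion-coupled matter produces no torsion. The metric and matter fields obey the equations of GR with Lagrangian $\mathcal L_M|_{S=0}$.*

*Proof.* Clearly (i) implies (ii). Appendix B shows that (ii) implies (iii).

Assume (iii). Torsion-coupled matter has $\Pi=0$, so every solution has $S=0$ by Lemma 2. The source is then the known tensor $\Sigma|_{S=0}$, and (11) gives a unique candidate. This candidate has zero torsion, so it is a solution. This proves (i).

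By (13), condition (iii) means that $H_{22}=0$ and that the upper-left $2\times2$ block of $W$ vanishes. The second condition says that $W$ maps the span of the first two basis vectors onto the span of the last two. For $M=W^{-1}$ this is equivalent to $M_{33}=M_{34}=M_{44}=0$. By Lemma 1 these five real conditions are (22). Hence (iii) and (iv) are equivalent.

Under (22) we have $\sigma=3a_1+\frac34$, $\det H=-H_{12}^2$ and $\det M=(M_{13}M_{24}-M_{14}M_{23})^2$. These are non-zero for generic values of the remaining 12 couplings. The last one vanishes in every parity-even theory.

Under (22), every term of $\mathcal L_2$ contains a factor of $S$ or $\Omega$. Both vanish on the solution, since $\Pi=0$ implies $J_\Omega=0$. Both remain zero under the variation used in the proof of Theorem 2. Along that variation, and under variations of the matter fields, the Lagrangian is therefore $\tilde R/2\kappa+\mathcal L_M|_{S=0}$. ∎

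## VII. Conclusions

For a given hypermomentum, we have solved the connection equation of the full quadratic MAG for all couplings. It reduces to a real $4\times4$ matrix, a complex $2\times2$ matrix and one number. The metric equation takes the single form (12), and the equivalence with GR in vacuum needs no assumption on the constant couplings.

When the hypermomentum depends on the connection, non-degeneracy of the gravitational action no longer guarantees a unique connection. For vector fields the exact solution is (19), and it is singular precisely where (18) fails. Parity-odd terms are necessary to avoid these singularities for two or more fields, and they suffice on the open set (21). Requiring a unique connection for all torsion-coupled matter selects the family (22). There non-metricity acts as a Lagrange multiplier that removes the torsion, so minimally coupled gauge fields obey their usual gauge-invariant equations.

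These results concern the algebraic solvability of the connection equation. We make no claim about the stability or causality of the nonlinear vector theories that result from (19). That question can now be studied with the exact connection.

## Appendix A: Expansions

### 1. The quadratic invariants

The post-Riemannian expansion of the Ricci scalar, as given in [3], is
$$\begin{aligned}R={}&\tilde R+\tilde\nabla_\mu(v_4-v_3-4v_1)^\mu+\tfrac14A_1-\tfrac12A_2-\tfrac14v_3^2+\tfrac12v_3\cdot v_4\\&+B_1-2B_2-4v_1^2+2C_1+2v_1\cdot(v_4-v_3).\end{aligned}\tag{A1}$$
For $T,T'\in\mathcal T$ and $\zeta\in\mathbb C$, equation (2) gives
$$T\cdot\zeta T'=h(T)\cdot\zeta h(T')+\tfrac23\mathrm{Re}\big[\zeta\,\tau(T)\cdot\tau(T')\big].$$
Since $\tau(S)=v_1-\frac i2v_2$ and $\tau(\hat Q)=\frac12(v_3-v_4)$, we obtain
$$\begin{aligned}B_1&=Z_1^2+\tfrac23v_1^2-\tfrac16v_2^2,&B_6&=2Z_1\cdot{*Z_1}+\tfrac43v_1\cdot v_2,\\ C_1&=Z_1\cdot Z_2+\tfrac13v_1\cdot(v_3-v_4),&C_6&=2Z_1\cdot{*Z_2}+\tfrac13v_2\cdot(v_3-v_4),\\ \hat Q\cdot\hat Q&=Z_2^2+\tfrac16(v_3-v_4)^2,&A_6&=2Z_2\cdot{*Z_2}.\end{aligned}$$
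Expanding the product of two Levi-Civita tensors gives $v_2^2=-2(B_1+2B_2)$, so
$$B_2=-\tfrac12Z_1^2-\tfrac13v_1^2-\tfrac16v_2^2.$$
The trace part, the $Z_2$ part and the $\Omega$ part of $Q$ in (3) are mutually orthogonal. The cyclic identity gives $Z_{2\,\alpha\mu\nu}Z_2^{\alpha\nu\mu}=\frac12Z_2^2$. Using also $A_2=A_1-2\hat Q\cdot\hat Q$, we find
$$A_1=\Omega^2+\tfrac43Z_2^2+\tfrac1{18}(5v_3^2-4v_3\cdot v_4+8v_4^2),$$
$$A_2=\Omega^2-\tfrac23Z_2^2+\tfrac1{18}(-v_3^2+8v_3\cdot v_4+2v_4^2).$$
Substituting these expressions and (A1) into (6) gives (7).

### 2. The currents

The definitions of $\Sigma$ and $\Pi$ give
$$\tau(\Sigma)=\Delta^{(2)}-\Delta^{(3)}-\tfrac i2\Delta^{(4)},\qquad \Pi_{(\alpha\mu\nu)}=\tfrac12\Delta_{(\alpha\mu\nu)},$$
$$\Pi_{\alpha\mu}{}^\mu=\tfrac12\big(\Delta^{(1)}+\Delta^{(2)}-\Delta^{(3)}\big)_\alpha,\qquad \Pi^\mu{}_{\mu\alpha}=\tfrac12\Delta^{(3)}_\alpha.$$
Contracting (3) with $\Sigma$ and $\Pi$ then gives (5).

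## Appendix B: Two-Form Fields

We prove that (ii) implies (iii) in Theorem 5.

Let $\xi^\mu=\frac16\varepsilon^{\mu\nu\rho\alpha}\mathcal H_{\nu\rho\alpha}$ for each field. Then $\mathcal L_M=\frac12\sum_I\xi^I\cdot\xi^I$ and
$$\xi_\mu=\xi_{0\mu}+B^{\nu\rho}(\Theta S)_{\nu\rho\mu},\qquad(\Theta S)_{\nu\rho\mu}=-2(*S)_{\mu[\nu\rho]},$$
where $\xi_0$ does not depend on the connection.

The map $T_{\nu\rho\mu}\mapsto T_{\mu[\nu\rho]}$ acts as $1$ on totally antisymmetric tensors and as $-\frac12$ on their orthogonal complement. Hence $\Theta=*$ on $\ker\tau$, and $\Theta\,\iota(x+iy)=-\iota(y+2ix)$. In particular, $\Theta$ is invertible.

Set $\mathcal G'=-\kappa\,\Theta\mathcal G\Theta^\dagger$, where the adjoint refers to the dot product. This operator is self-adjoint. It acts on $\ker\tau$ by a complex number, and on $\iota(x+iy)$ by a real $2\times2$ matrix applied to $(x,y)$. It therefore has the form (14), with parameters $\gamma',\beta'\in\mathbb C$ and $\eta'\in\mathbb R$. It suffices to show that these vanish.

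The source is $\Sigma=-2\Theta^\dagger\sum_JB^J\otimes\xi^J$. By Lemma 2, the connection equation is equivalent to
$$\xi^I=\xi^I_0+\sum_JK(B^I,B^J)\,\xi^J,\qquad [K(B,B')\xi]_\mu=B^{\nu\rho}\,[\mathcal G'(B'\otimes\xi)]_{\nu\rho\mu}. \tag{B1}$$
A non-zero solution of (B1) with $\xi^I_0=0$ has $S\neq0$. It would contradict (ii), because $N=0$ is then also a solution.

Define the complex matrix $\mathbb B$ by $\mathbb B\xi=\tau(B\otimes\xi)$. Its real part is $B$ and its imaginary part is $-*B$. These matrices form the complex span of three anticommuting matrices $s_1,s_2,s_3$, with $s_a^2=1$ and $s_1s_2=\pm is_3$. We choose $\mathrm{Re}\,s_3$ to be the boost generator in the $(0,3)$ plane. Then $L=\mathrm{Im}\,s_3$ generates rotations in the $(1,2)$ plane, and $s_3\bar s_3=\mathrm{diag}(1,-1,-1,1)$.

In this basis one checks that $(B\cdot\gamma'B')\,1=-\mathrm{Re}[\gamma'(\mathbb B\mathbb B'+\mathbb B'\mathbb B)]$. Equations (2) and (14) then give
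$$K(B,B')=-\mathrm{Re}\big[\gamma'(\mathbb B\mathbb B'+\mathbb B'\mathbb B)+2\beta'\,\mathbb B\mathbb B'+2\eta'\,\mathbb B\bar{\mathbb B}'\big].$$

First take $\mathbb B^1=\zeta s_3$ with $\zeta\in\mathbb C$, and $\mathbb B^2=0$. Then
$$K(B^1,B^1)=-2\,\mathrm{Re}[(\gamma'+\beta')\zeta^2]-2\eta'|\zeta|^2s_3\bar s_3.$$
For a suitable phase of $\zeta$, this matrix has the eigenvalue $2(|\gamma'+\beta'|+|\eta'|)|\zeta|^2$. By (ii), the eigenvalue cannot equal 1 for any $|\zeta|$. Hence $\beta'=-\gamma'$ and $\eta'=0$, so that
$$K(B,B')=\mathrm{Re}\big(\gamma'[\mathbb B,\mathbb B']\big).$$

Now suppose that $\gamma'\ne0$. Take $\mathbb B^1=\zeta s_1$ and $\mathbb B^2=s_2$, with $\zeta$ chosen so that $\gamma'[\mathbb B^1,\mathbb B^2]=-is_3$. The homogeneous form of (B1) becomes
$$\xi^1=L\xi^2,\qquad \xi^2=-L\xi^1.$$
Since $L^2=-1$ on the $(1,2)$ plane, every $\xi^1$ in that plane gives a solution, which contradicts (ii). Thus $\gamma'=0$, so $\mathcal G'=0$ and $\mathcal G=0$. ∎
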